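\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{On automorphism groups of bifoliated planes:\\ actions on the line and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camargo and Lu proved that the automorphisms of a bifoliated plane which preserve the orientations of both foliations form a left-orderable group. We show that this group always acts faithfully on the real line, which characterizes the groups that can act in this way. We also show that one foliation suffices for left-orderability.

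We then consider the plane of an arbitrary Anosov flow on a closed $3$-manifold $M$. If $M$ is hyperbolic and the flow is not $\R$-covered, then $\pi_1(M)$ has finite index in the automorphism group, and the plane alone determines the flow up to finite covers. In every other case the automorphism group is uncountable.
\end{abstract}

\section{Introduction}

This paper is about the symmetries of bifoliated planes.

\begin{definition}
A \emph{bifoliated plane} $(P,\F_1,\F_2)$ is a topological plane with two transverse, nonsingular, oriented $C^0$ foliations. An \emph{isomorphism} of bifoliated planes is a homeomorphism sending $\F_1$ to $\F_1$ and $\F_2$ to $\F_2$. We write $\Aut(P)$ for the group of automorphisms, and $\Aut^+(P)$ for the subgroup, of index at most four, that preserves both orientations.
\end{definition}

The motivating example, due to Barbot and Fenley \cite{Ba95,Fe94}, is the orbit space $P_\varphi$ of an Anosov flow $\varphi$ on a closed $3$-manifold $M$. In this case $\pi_1(M)$ is a subgroup of $\Aut(P_\varphi)$.

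In Section \ref{sec:line} we ask which groups act on bifoliated planes. Camargo and Lu \cite{CL}, \cite[Theorem 1]{Ca} showed that $\Aut^+(P)$ is left-orderable. For uncountable groups this is weaker than acting faithfully on the line, even at the cardinality of the continuum \cite{Ma}. Camargo \cite{Ca} obtains an action on the line under additional hypotheses: countable leaf stabilizers, Anosov-like dynamics, or a leaf space with finitely many positive or finitely many negative ends. We show that none of these is needed.

\begin{introthm}\label{thm:line}
\begin{enumerate}
\item For every bifoliated plane $P$, the action of $\Aut^+(P)$ on the circle at infinity lifts to a faithful action on the universal cover of that circle. In particular, $\Aut^+(P)$ embeds in $\Homeo^+(\R)$.
\item For every oriented foliation $\F$ of the plane, the group of orientation-preserving homeomorphisms that preserve $\F$ and its orientation is left-orderable.
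\end{enumerate}
\end{introthm}

No further restriction on the group is possible.

\begin{introcor}\label{cor:groups}
A group acts faithfully on some bifoliated plane, preserving both foliations and their orientations, if and only if it embeds in $\Homeo^+(\R)$.
\end{introcor}

In Sections \ref{sec:hyp} and \ref{sec:flex} we ask how much of a flow is remembered by its plane once the group action is forgotten. Recall that $\varphi$ is \emph{$\R$-covered} if the leaf spaces of $P_\varphi$ are lines. Up to isomorphism there are only two planes of $\R$-covered flows. Camargo \cite{Ca} studied two families on toroidal manifolds. The totally periodic flows he considers all have the same plane. For the Franks--Williams flow built from a hyperbolic matrix, the plane remembers the matrix up to sign, powers and conjugacy. Our second theorem applies to all Anosov flows.

\begin{introthm}\label{thm:dichotomy}
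Let $\varphi$ be an Anosov flow on a closed $3$-manifold $M$.
\begin{enumerate}
\item If $M$ is hyperbolic and $\varphi$ is not $\R$-covered, then $\pi_1(M)$ has finite index in $\Aut(P_\varphi)$, and $\Aut(P_\varphi)$ is isomorphic to a cocompact lattice in $\Isom(\HH^3)$.
\item In every other case, $\Aut^+(P_\varphi)$ contains the full direct product $\Z^\N$, and so is uncountable.
\end{enumerate}
\end{introthm}

Flows as in the first case are plentiful \cite{Fe98,BY}. For them the plane is a complete invariant up to finite covers.

\begin{introcor}\label{cor:comm}
Let $\varphi$ be a non-$\R$-covered Anosov flow on a closed hyperbolic $3$-manifold, and let $\psi$ be an Anosov flow on any closed $3$-manifold. Then $P_\varphi$ and $P_\psi$ are isomorphic if and only if $\varphi$ and $\psi$ have orbit equivalent finite covers.
\end{introcor}

The closest rigidity phenomenon we know of concerns pseudo-Anosov flows without perfect fits, whose planes carry a canonical veering triangulation (Agol, Gu\'eritaud, and Schleimer--Segerman \cite{SS}). Non-$\R$-covered Anosov flows always have perfect fits, and they have no singular points to serve as vertices. Recent work on groups acting on bifoliated planes \cite{BBM,BMPZ,MT} draws strong conclusions from dynamical hypotheses on the action. The main task here is to control an automorphism about which nothing is assumed. We show that, in case (1), an element of $\Aut^+(P_\varphi)$ fixing two points of a leaf is the identity. The essential outside input is Fenley's theorem that these flows are quasigeodesic \cite{Fe22}.

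We do not classify the planes in case (2), and we do not treat singular foliations.

\subsection{Preliminaries: bifoliated planes}

We draw $\F_1$ horizontally and $\F_2$ vertically, oriented to the right and upward. The horizontal and vertical leaves through $x$ are $s(x)$ and $u(x)$. A \emph{ray} at $x$ is a component of $s(x)\setminus\{x\}$ or of $u(x)\setminus\{x\}$. A \emph{quadrant} at $x$ is a component of $P\setminus(s(x)\cup u(x))$.

We use the following elementary facts freely. Leaves are properly embedded lines, and a transversal meets each leaf at most once. Crossing is an open condition on pairs of leaves. If two horizontal leaves both cross two vertical leaves, then the four bound a compact rectangle with the product foliations.

An \emph{interval of leaves} is the set of leaves crossing a connected subset of some leaf of the other foliation. It is linearly ordered. By the rectangle property, an intersection of intervals is an interval. If a leaf $\ell$ crosses all leaves of an interval $I$, we write $I\cap\ell$ for the resulting subarc of $\ell$. A leaf is \emph{branching} if it is not separated from some other leaf in its leaf space. There are only countably many branching leaves \cite{Bo,Ca}.

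A \emph{lozenge} with \emph{corners} $x$ and $y$ is an open region bounded by two rays at $x$ and two rays at $y$, its \emph{sides}, whose closure is isomorphic to a product-foliated square with two opposite vertices removed. Two sides running to the same missing vertex make a \emph{perfect fit}. A \emph{totally ideal quadrilateral} is a region bounded by four complete leaves, whose closure is isomorphic to a product-foliated square with all four vertices removed.

\subsection{Preliminaries: Anosov flows}

Manifolds are connected, and orbit equivalences preserve the direction of orbits. The plane $P_\varphi$ is the space of orbits of the lift of $\varphi$ to $\widetilde M\cong\R^3$. We take stable leaves to be horizontal and unstable leaves to be vertical. The stabilizer in $\pi_1(M)$ of a point or a leaf is trivial or infinite cyclic. A point has nontrivial stabilizer exactly when it is a lift of a periodic orbit, and each leaf contains at most one such point.

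\begin{theorem}\label{thm:facts}
Let $\varphi$ and $\psi$ be Anosov flows on closed $3$-manifolds.
\begin{enumerate}
\item[(a)] \cite{Ba95,Fe94} If $\varphi$ is $\R$-covered, then $P_\varphi$ is isomorphic to $\R^2$ or to the strip $\{x<y<x+1\}$, with the coordinate foliations.
\item[(b)] \cite{Fe98} If $\varphi$ is not $\R$-covered, then $P_\varphi$ contains two lozenges that share a vertical side.
\item[(c)] \cite[Proposition 4.4]{Fe16} The plane $P_\varphi$ contains no totally ideal quadrilateral.
\item[(d)] \cite{Ba95} If an isomorphism $P_\varphi\to P_\psi$ conjugates one fundamental group onto the other, then $\varphi$ and $\psi$ are orbit equivalent.
\end{enumerate}
\end{theorem}

\section{Actions on the line}\label{sec:line}

In this section we recall the circle at infinity and then prove Theorem \ref{thm:line} and Corollary \ref{cor:groups}. The proof shows that an Euler class vanishes. This is a familiar route to left-orders; see \cite{Cal04} for planar groups and \cite{BH} for taut foliations. The difficulty here is that the ideal points of the leaf through $x$ do not depend continuously on $x$.

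\subsection{Background: the circle at infinity}

The following is Bonatti's form of a construction of Mather and Fenley.

\begin{theorem}[{\cite[Theorem 2]{Bo}}]
Let a plane $P$ carry one foliation, or two transverse foliations. There is a unique compactification of $P$ to a closed disk $P\cup\partial P$ such that every end of a leaf converges to a point of $\partial P$, every point of $\partial P$ is the limit of at most countably many ends, and every open arc contains the limits of uncountably many ends. Homeomorphisms preserving the foliations extend to the disk.
\end{theorem}

The limits of the ends of a leaf are its \emph{ideal points}. We record three consequences.
\begin{enumerate}
\item[(C1)] The two ideal points of a leaf are distinct, and they determine the leaf within its foliation.
\item[(C2)] Distinct leaves that cross each other, or that cross a common leaf, share no ideal point. In particular, two leaves cross if and only if their ideal points alternate.
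\item[(C3)] Two sides of a lozenge that make a perfect fit have the same ideal point.
\end{enumerate}
A failure of (C1) or (C2) would trap uncountably many ends of leaves at one or two points. Property (C3) holds because no leaf has an end inside a lozenge.

When the plane and the foliation are oriented, each leaf $\ell$ has a positive side. We write $S(\ell)$ for the open arc of $\partial P$ that it cuts off on that side.

\subsection{Proof of Theorem \ref{thm:line}}

\begin{proposition}\label{prop:lift}
Let $\F$ be an oriented foliation of an oriented plane $P$. Let $\partial P$ be the circle at infinity of $\F$, or of $\F$ together with a transverse foliation. Let $G$ be a group of orientation-preserving homeomorphisms that preserve the foliations and the orientation of $\F$. Then the action of $G$ on $\partial P$ lifts to the universal cover $\pi\colon\R\to\partial P=\R/\Z$.
\end{proposition}

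\begin{proof}
For $x\in P$, let $O_x$ be the union of the arcs $S(\ell)$, over all leaves $\ell$ that can be reached from $x$ by a nondegenerate positive transversal to $\F$. Along one transversal, $S(\ell)$ increases as $\ell$ moves toward $x$. Any two such transversals begin by crossing the same leaves. Hence $O_x$ is an increasing union of open arcs, all on the positive side of the leaf through $x$. It is therefore a nonempty open arc, different from $\partial P$. Clearly $gO_x=O_{gx}$ for $g\in G$.

A leaf that can be reached from $x$ can be reached from all points near $x$. Thus $\{(x,\xi):\xi\in O_x\}$ is open in $P\times\partial P$.

Let $E$ be the set of pairs $(x,A)$, where $A$ is a component of $\pi^{-1}(O_x)$. For $t\in\R$, the component containing $t$ defines a section $\sigma_t$ of $E\to P$ over the open set $\{x:\pi(t)\in O_x\}$. For $t\le t'$, the sections $\sigma_t$ and $\sigma_{t'}$ agree at $x$ exactly when $\pi([t,t'])\subset O_x$. By compactness, this is an open condition on $x$. So any two of these sections differ by a locally constant integer, and they make $E$ a covering space of $P$ on whose fibers $\Z$ acts simply transitively.

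Since $P$ is simply connected, $E$ is a disjoint union of copies of $P$. Choose one of them, $E_0$. A lift $\tilde g$ to $\R$ of an element $g\in G$ acts on $E$ by the homeomorphism $(x,A)\mapsto(gx,\tilde gA)$, and exactly one lift of $g$ preserves $E_0$. By uniqueness, these preferred lifts form an action of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
In both parts, Proposition \ref{prop:lift} gives a homomorphism to $\Homeo^+(\R)$. An element of its kernel is the identity on $\partial P$, so it preserves every leaf by (C1).

In (1), such an element fixes each point $x=s(x)\cap u(x)$, so the kernel is trivial. In (2), the kernel embeds in the product of the groups $\Homeo^+(\ell)$ over all leaves $\ell$. This product is left-orderable, lexicographically with respect to a well-ordering of the leaves. An extension of one left-orderable group by another is left-orderable.
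\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
One direction is Theorem \ref{thm:line}. For the other, let $\Homeo^+(\R)$ act on the first coordinate of $\R^2$.
\end{proof}

\section{Bifoliated planes of flows on hyperbolic manifolds}\label{sec:hyp}

Throughout this section, $M$ is hyperbolic and $\varphi$ is not $\R$-covered. We write $P=P_\varphi$, $H=\Aut^+(P)$ and $G=\pi_1(M)\cap H$.

In Section \ref{ss:values} we attach to each leaf a point of the sphere at infinity. In Section \ref{ss:gaps} we show that certain intervals of leaves moved by an element of $H$ are arranged in finite cycles. A parity count along these cycles gives our key result in Section \ref{ss:rigid}. In Section \ref{ss:pivots} we find an $H$-invariant set of points with finitely many $G$-orbits and cyclic stabilizers, and in Section \ref{ss:proof} we conclude.

\subsection{Background: endpoints of orbits}\label{ss:values}

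\begin{theorem}[Fenley \cite{Fe22}]
A non-$\R$-covered Anosov flow on a closed hyperbolic $3$-manifold is quasigeodesic: its orbits lift to quasigeodesics of $\HH^3$.
\end{theorem}

By \cite{Cal06}, the quasigeodesic constants are uniform. Thus there is $D$ such that each orbit $x\in P$ is within Hausdorff distance $D$ of a geodesic, and its forward and backward endpoints $e^+(x)\ne e^-(x)$ in $S^2=\partial\HH^3$ depend continuously on $x$. The map $e^+$ is constant on stable leaves, and $e^-$ is constant on unstable leaves. We define the \emph{value} of a leaf by
\[
e(s(x))=e^+(x),\qquad e(u(x))=e^-(x).
\]
Then $e$ is continuous on each leaf space. The properties below are well known (compare \cite{Fe16}), and we include the short proof.

\begin{lemma}
\begin{enumerate}
\item[(E1)] Leaves that cross have different values.
\item[(E2)] As $x$ tends to infinity along a leaf $\ell$, the value of the other leaf through $x$ tends to $e(\ell)$.
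\item[(E3)] Only finitely many leaves have a given value.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (E1) says that $e^+(x)\neq e^-(x)$. If $x$ leaves every compact subset of $P$, then the orbit $x$ leaves every ball of $\HH^3$, and so does its geodesic. The visual distance between $e^+(x)$ and $e^-(x)$ then tends to zero, which gives (E2).

For (E3), by symmetry we consider stable leaves. Choose $\varepsilon>0$ such that, whenever $p,q\in\HH^3$ are $\varepsilon$-close, the strong unstable segment of length one centered at $p$ meets the weak stable leaf of $q$. Choose $N$ such that any $N$ points in a ball of radius $D+1$ include two that are $\varepsilon$-close.

Suppose that $N$ distinct stable leaves have value $\xi$, and pick an orbit in each. Every sufficiently distant point of a geodesic ray ending at $\xi$ is within $D+1$ of all these orbits. Hence two of them, $x$ and $y$, contain $\varepsilon$-close points $p_n$ and $q_n$ with $p_n\to\xi$. Then $u(x)$ meets $s(y)$ in a single orbit $z$, and $z$ meets the strong unstable segment of length one at every $p_n$. Flowing backward to a fixed point of $x$, we see that $z$ passes arbitrarily close to that point. So $z=x$ and $s(x)=s(y)$, a contradiction.
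\end{proof}

By continuity and (E2), the map $e$ has a limit at each end of an open interval of leaves $I$. We call these two limits the \emph{end values} of $I$. Together, (E1) and (E2) give the following criterion.
\begin{enumerate}
\item[($*$)] If $\ell$ crosses all leaves of $I$, then $I\cap\ell$ is unbounded in $\ell$ at a given end if and only if the value of that end is $e(\ell)$.
\end{enumerate}

\begin{lemma}\label{lem:quad}
Let $\ell\neq\ell'$ be leaves of the same foliation, and suppose that the interval $V$ of leaves crossing both is nonempty. Then $e(\ell)$, $e(\ell')$ and the two end values of $V$ are not all equal.
\end{lemma}

\begin{proof}
Say $\ell$ and $\ell'$ are horizontal, and suppose that all four values equal $\xi$. Every leaf in the interval from $\ell$ to $\ell'$ crosses all of $V$. By (E3), this interval contains a first leaf $\ell''\neq\ell$ of value $\xi$. By ($*$), the leaves of $V$ cover all of $\ell$ and all of $\ell''$, whereas $V\cap\sigma$ is bounded for each $\sigma$ strictly between $\ell$ and $\ell''$.

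The vertical leaf through the left endpoint of $V\cap\sigma$ is locally constant in $\sigma$, so it is a single leaf $v$. The right endpoints likewise lie on a single leaf $v'$. These two leaves miss $\ell$ and $\ell''$. A horizontal leaf crossing one of them also crosses nearby leaves of $V$, so it is one of the leaves $\sigma$. Therefore $\ell,v,\ell'',v'$ bound a totally ideal quadrilateral, contrary to Theorem \ref{thm:facts}(c).
\end{proof}

\subsection{Gaps and cycles of gaps}\label{ss:gaps}

Fix $h\in H$. In this subsection and the next, \emph{invariant} means invariant under $h$.

\begin{definition}
A \emph{gap} of $h$ is the interval of leaves crossing a component of $\ell\setminus\Fix(h)$, where $\ell$ is an invariant leaf.
\end{definition}

The map $h$ acts on a gap as a translation, so no proper nonempty subinterval of a gap is preserved by a nonzero power of $h$. This has the following consequence.
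\begin{enumerate}
\item[($**$)] An interval of leaves that meets a gap, and is preserved by a nonzero power of $h$, contains that gap.
\end{enumerate}
In particular, distinct gaps are disjoint, and an invariant leaf that crosses one leaf of a gap crosses all of them.

We state the next two lemmas for gaps of vertical leaves and for the upward direction. The other three cases are symmetric.

\begin{lemma}\label{lem:limit}
Let $I$ be a gap of vertical leaves. Let $Y$ be a nonempty invariant interval of horizontal leaves, each crossing all of $I$, with no highest element. Then exactly one leaf $\sigma$ is a limit of the upper end of $Y$ and crosses a leaf of $I$. This leaf is invariant, crosses all of $I$, and is not in $Y$.
\end{lemma}

\begin{proof}
Let $y$ run up $Y$, and let $\eta=\lim e(y)$. For $u\in I$, the point $y\cap u$ converges in $u$ unless $e(u)=\eta$, which happens for only finitely many $u$. So the set of limit leaves that cross a leaf of $I$ is nonempty. It is finite, since its members have value $\eta$, and $h$ permutes it.

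A member $\sigma$ of this set is therefore preserved by a power of $h$, and it crosses all of $I$ by ($**$). It follows that $y\cap u\to\sigma\cap u$ for every $u\in I$. Hence $\sigma$ is unique, and so invariant, and it lies strictly above $Y$.
\end{proof}

For a gap $I$, let $C(I)$ be the set of leaves that cross all of $I$. This is a nonempty invariant interval. By Lemma \ref{lem:limit} it contains both of its extreme leaves, which are invariant and may coincide.

\begin{lemma}\label{lem:neighbor}
Let $I$ be a gap of vertical leaves with distinct end values, and let $\sigma$ be the highest leaf of $C(I)$. Then $I\cap\sigma$ is a ray at a fixed point $p$ of $h$. Let $J$ be the interval of leaves crossing the upward ray at $p$.
\begin{enumerate}
\item There is a monotone map $f\colon J\to I$ such that $e(f(\tau))=e(\tau)$ unless $f(\tau)$ is branching. Every element of $H$ that preserves $I$ also preserves $p$ and $J$, and commutes with $f$.
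\item The interval $J$ is a gap with the same pair of end values as $I$.
\item The leaf $u(p)$ is the extreme leaf of $C(J)$ on the side of $I$. The same construction, applied to $J$ on that side, returns $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I\cap\sigma$ were bounded, then leaves slightly above $\sigma$ would lie in $C(I)$. If it were all of $\sigma$, the end values of $I$ would be equal. So it is a ray, and its endpoint $p$ is fixed by $h$.

A leaf $\tau\in J$ crosses the leaves of $I$ close to $u(p)$. It lies above $\sigma$, so it does not cross all of $I$. The leaves of $I$ that it crosses therefore form an open subinterval, running from $u(p)$ to a leaf $f(\tau)\in I$ that misses $\tau$. The map $f$ is monotone by the rectangle property. Since $\sigma$, $p$, $J$ and $f$ depend only on $I$, the statement about elements of $H$ follows.

Let $u$ tend to $f(\tau)$ through leaves that cross $\tau$. If $u\cap\tau$ converges, then the vertical leaf through the limit is not separated from $f(\tau)$, so $f(\tau)$ is branching. Otherwise $e(f(\tau))=e(\tau)$ by (E2). This proves (1).

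Since $h$ commutes with $f$ and fixes no leaf of $I$, it fixes no leaf of $J$. So $J$ is a gap. Both $I$ and $J$ have end values $e(\sigma)$ and $e(u(p))$. This proves (2).

The set $f(J)$ is invariant, so it accumulates at both ends of $I$. Hence every leaf of $I$ misses some leaf of $J$. Thus the interval $C(J)$ contains $u(p)$ but no leaf of $I$, which proves (3).
\end{proof}

We call $I$ and $J$ \emph{neighbors}. By (3), this relation is symmetric. A gap with distinct end values has exactly two neighbors, one beyond each end of $C(I)$.

A gap with end values $\xi\neq\xi'$ is determined by a ray at a point where leaves of values $\xi$ and $\xi'$ cross. By (E3), there are finitely many such gaps. Consequently each of them belongs to a \emph{cycle}: a family $(I_k)_{k\in\Z/n}$ of distinct gaps, all with end values $\xi$ and $\xi'$, in which the neighbors of $I_k$ are $I_{k-1}$ and $I_{k+1}$.

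\begin{lemma}\label{lem:parity}
Let $(I_k)$ be a cycle, and choose leaves $\lambda_k\in I_k$. Let $\Gamma$ be a properly embedded line made of finitely many segments and rays of invariant leaves. Then $\sum_k|\lambda_k\cap\Gamma|$ is even.
\end{lemma}

\begin{proof}
Let $Q_k$ be the set of points at which a leaf of $I_k$ crosses a leaf of $I_{k+1}$. It meets no invariant leaf, so it misses $\Gamma$. It is also path-connected. Indeed, in the notation of Lemma \ref{lem:neighbor}, any two of its points can be slid along their leaves of $J$ onto a single leaf of $I$ near $u(p)$, and then joined along that leaf.

Extend the compact arc $C(I_k)\cap\lambda_k$ slightly at both ends. The result is an arc from $Q_{k-1}$ to $Q_k$. It contains $\lambda_k\cap\Gamma$, since every invariant leaf crossing $\lambda_k$ belongs to $C(I_k)$. Join these arcs inside the sets $Q_k$ to form a loop. The loop meets $\Gamma$ exactly $\sum_k|\lambda_k\cap\Gamma|$ times. It avoids the corners of $\Gamma$, which are fixed points of $h$, so it changes sides of $\Gamma$ at each meeting. As $\Gamma$ separates $P$, the number of meetings is even.
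\end{proof}

\subsection{Automorphisms with two fixed points on a leaf}\label{ss:rigid}

\begin{lemma}\label{lem:nogap}
If $h\in H$ fixes two points of a leaf, then it fixes every point between them.
\end{lemma}

\begin{proof}
Suppose not. Then some leaf $s$, say horizontal, contains fixed points $a\neq b$ with no fixed point between them. Let $I$ be the corresponding gap. Its end values are $\xi=e(u(a))$ and $\xi'=e(u(b))$. We will show that $I$ belongs to a cycle, and then find a line that violates Lemma \ref{lem:parity}.

Let $W$ be the interval of horizontal leaves that cross both $u(a)$ and $u(b)$. It is open and invariant, and it contains $s$. Let $s_0$ and $s_1$ be the limit leaves of its lower and upper ends given by Lemma \ref{lem:limit}.

Suppose that $W$ were bounded above in both $u(a)$ and $u(b)$. The horizontal leaves through the two endpoints would be limit leaves crossing leaves of $I$, so both would equal $s_1$. This would put $s_1$ in $W$, which is false. By ($*$), the upper end value $e(s_1)$ of $W$ is therefore $\xi$ or $\xi'$. The same holds for $e(s_0)$. Lemma \ref{lem:quad}, applied to $u(a)$ and $u(b)$, now shows that $\xi\neq\xi'$. So $I$ belongs to a cycle.

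Let $V$ be the interval of vertical leaves that cross both $s_0$ and $s_1$. It is open and invariant, and it contains $I$. By the rectangle property, the horizontal leaves that cross a given leaf of $V$ strictly between $s_0$ and $s_1$ are exactly those of $W$.

\begin{claim}
The only gap of the cycle that meets $V\cup W$ is $I$.
\end{claim}

By ($**$), a gap that meets $W$ is contained in $W$. It does not contain the invariant leaf $s$, so one of its ends is a leaf of $W$. That leaf crosses $u(a)$ and $u(b)$, so by (E1) its value is neither $\xi$ nor $\xi'$. Such a gap is therefore not in the cycle.

Likewise, a gap of the cycle that meets $V$ is contained in $V$. One of its ends has value $e(s_1)$. No leaf of $V$ has that value, so this end is an end of $V$. If $V$ contained two gaps of the cycle, then, as they are disjoint, both ends of $V$ would have value $e(s_1)$. By the same argument both would have value $e(s_0)$. This contradicts Lemma \ref{lem:quad} for $s_0$ and $s_1$, and proves the claim.

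\medskip
We build $\Gamma$ starting from the open arc $V\cap s$. At an unbounded end of this arc we do nothing. At a bounded end, the endpoint $z$ is fixed by $h$, and the invariant leaf $u(z)$ misses $s_1$ or $s_0$. If it misses $s_1$, we attach $z$ and the upward ray at $z$. Otherwise we attach $z$ and the downward ray. The result is a properly embedded line $\Gamma$.

Every horizontal leaf $\tau$ that crosses an attached ray lies in $W$. To see this for an upward ray, note that $\tau$ crosses a leaf of $V$ close to $u(z)$, at a point above $s$. This point is strictly below $s_1$, since otherwise $s_1$ would cross $u(z)$ by the rectangle property. The downward case is symmetric.

Thus every non-invariant leaf that meets $\Gamma$ lies in $V\cup W$. A leaf of $I$ meets $\Gamma$ exactly once. By the claim, the sum in Lemma \ref{lem:parity} equals one, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rigid}
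If $h\in H$ fixes two distinct points of a leaf, then $h$ is the identity.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:nogap}, $h$ fixes pointwise a segment $c$ of a leaf, say a horizontal one. Let $u$ be a vertical leaf crossing the interior of $c$, and let $y\in u$. By (E3), there is a nearby leaf $u'$ that crosses both $c$ and $s(y)$ and has $e(u')\neq e(u)$. Let $W$ be the invariant interval of leaves crossing both $u$ and $u'$.

By ($*$), each end of $W$ is bounded in at least one of $u$ and $u'$. The corresponding endpoint is fixed by $h$. By Lemma \ref{lem:nogap}, so is every point of the vertical segment joining it to $c$. Hence $h$ preserves every leaf of $W$. In particular it preserves $s(y)$, and so it fixes $y$.

We have shown that a leaf crossing the interior of a pointwise fixed segment is itself pointwise fixed. Any two leaves are joined by a finite sequence of successively crossing leaves, so $h$ is the identity.
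\end{proof}

\subsection{Pivots and their stabilizers}\label{ss:pivots}

\begin{definition}
A \emph{pivot} is a point that is a corner of a lozenge in each of its two upper quadrants. We write $\Pi$ for the set of pivots.
\end{definition}

The set $\Pi$ is $H$-invariant. By Theorem \ref{thm:facts}(b) it is nonempty, after reversing the vertical orientation if necessary. The next lemma follows the idea of Fenley's finiteness theorem for branching leaves \cite{Fe98}. We give a proof because our pivots are not assumed to be periodic.

\begin{lemma}\label{lem:pivots}
The set $\Pi$ is a finite union of $G$-orbits, and every pivot has nontrivial stabilizer in $G$.
\end{lemma}

\begin{proof}
We first show that two pivots $m,m'$ in a common product chart lie on the same vertical leaf. Otherwise we may assume, by symmetry, that $m'$ is to the right of $m$ and not below it. Let $L$ be the upper right lozenge at $m$, and let $\sigma$ be the leaf containing its top side. The point $m'$ lies in $L$ or on its bottom side, so $\sigma$ crosses the upward ray at $m'$. The leaf $u(m)$ crosses the leftward ray at $m'$. These two rays are sides of a lozenge, so $\sigma$ crosses $u(m)$. This is impossible, since $\sigma$ and $u(m)$ contain sides of $L$ that make a perfect fit.

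Let $X$ be the union of the orbits in the closed manifold $\HH^3/G$ that correspond to pivots. By the first paragraph, $X$ meets each small flow box within a single weak unstable plaque. So there are finitely many orbit segments, say $N$, each of duration at most one, such that every point of $X$ is at strong unstable distance at most one from one of them.

Flow backward for time $t$. The set $X$ is unchanged, so it lies exponentially close in $t$ to a union of $N$ orbit segments of duration at most one. Passing to a limit along a sequence $t\to\infty$, we find that $X$ is contained in $N$ compact orbit segments. Being flow-invariant, it is a finite union of periodic orbits.
\end{proof}

For groups whose action is known to be Anosov-like, an analogue of the next proposition appears in \cite{BBM}.

\begin{proposition}\label{prop:cyclic}
The stabilizer $H_m$ of a pivot $m$ is infinite cyclic.
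\end{proposition}

\begin{proof}
Let $I$ and $J$ be the intervals of leaves crossing the rightward and the upward ray at $m$, respectively. These rays are sides of a lozenge, so every leaf of $I$ crosses every leaf of $J$.

Choose a nontrivial $g\in G$ fixing $m$. Then $I$ and $J$ are gaps of $g$, with the distinct end values $e(s(m))$ and $e(u(m))$. Apply Lemma \ref{lem:parity} to the cycle of $I$ and to the line formed by $m$ and the two rays. The gap $I$ contributes one intersection, and the only other gap that can contribute is $J$. So $J$ is in the cycle, and there is a sequence of neighbors $I=I_0,I_1,\dots,I_r=J$.

By Lemma \ref{lem:neighbor}, the group $H_m$ preserves each $I_k$ and fixes the endpoint of a ray defining it. By Proposition \ref{prop:rigid}, it acts freely on each $I_k$. Composing the maps of Lemma \ref{lem:neighbor} gives monotone $H_m$-equivariant maps $F_k\colon I\to I_k$.

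Suppose that $H_m$ is not cyclic. By H\"older's theorem (see \cite{Gh}), there are an injective homomorphism $t\colon H_m\to\R$ with dense image and a nondecreasing surjection $\theta\colon I\to\R$ with $\theta(hu)=\theta(u)+t(h)$. If $\theta(u)<\theta(u')$, then some nontrivial $h\in H_m$ satisfies $u<hu<u'$. Since $F_k(hu)=hF_k(u)\neq F_k(u)$ and $F_k$ is monotone, we get $F_k(u)\ne F_k(u')$. So every fiber of $F_k$ lies in a fiber of $\theta$.

There are countably many branching leaves and uncountably many fibers of $\theta$. Hence there is $u\in I$ such that none of $F_1(u),\dots,F_r(u)$ is branching. By Lemma \ref{lem:neighbor}(1), $e(F_r(u))=e(u)$. But $F_r(u)\in J$ crosses $u$, contrary to (E1). So $H_m$ is cyclic, and it is infinite because it contains $g$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:dichotomy}(1) and Corollary \ref{cor:comm}}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}(1)]
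Fix a pivot $m$. By Lemma \ref{lem:pivots}, $H$ is a finite union of double cosets $Gh_iH_m$. The number of right cosets of $G$ in $Gh_iH_m$ is the index of $H_m\cap h_i^{-1}Gh_i$ in $H_m$. This subgroup is conjugate to the stabilizer in $G$ of the pivot $h_im$, so it is nontrivial. By Proposition \ref{prop:cyclic} it has finite index. Therefore $G$ has finite index in $H$, and $\pi_1(M)$ has finite index in $\Aut(P)$.

Let $G_0\le G$ be normal and of finite index in $\Aut(P)$. By Mostow rigidity, conjugation on $G_0$ defines a homomorphism $\Aut(P)\to\Isom(\HH^3)$ that extends the inclusion of $\pi_1(M)$. Its image is a cocompact lattice, and its kernel is finite and centralizes $G_0$.

Suppose that $k$ is a nontrivial element of the kernel. By Ker\'ekj\'art\'o's theorem \cite{CK}, $k$ is conjugate to a rotation or a reflection of the plane. In the second case $k$ preserves the orientation of one foliation. Having finite order, it fixes pointwise the leaf of that foliation through any of its fixed points. So $\Fix(k)$ is a point or a leaf. It is preserved by $G_0$, which is impossible because $G_0$ is not cyclic.
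\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comm}]
Finite covers and orbit equivalences do not change the bifoliated plane. Conversely, let $\psi$ be a flow on $N$, and use an isomorphism $P_\psi\to P_\varphi$ to regard $\pi_1(N)$ as a subgroup of $\Aut(P_\varphi)$. By Theorem \ref{thm:dichotomy}(1), the group $K=\pi_1(N)\cap\pi_1(M)$ has finite index in $\pi_1(N)$. It is therefore the fundamental group of a closed aspherical $3$-manifold, and $H_3(K;\Z/2)\neq0$. Hence the cover $\HH^3/K$ of $M$ is closed as well. By Theorem \ref{thm:facts}(d), the lifts of $\varphi$ and $\psi$ to the finite covers defined by $K$ are orbit equivalent.
\end{proof}

\section{Bifoliated planes of the remaining flows}\label{sec:flex}

In this section we prove Theorem \ref{thm:dichotomy}(2). The main case is that of a non-$\R$-covered flow whose fundamental group contains $\Z^2$. We construct an automorphism by twisting along a chain of lozenges, and then take infinite products of its conjugates. The twist is a planar analogue of the Dehn twists in periodic directions that appear as self orbit equivalences in \cite{BM24}.

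\subsection{Background: chains of lozenges and the action at infinity}

By a \emph{bi-infinite chain} we mean a sequence of lozenges $(L_i)_{i\in\Z}$ and points $(x_i)_{i\in\Z}$ such that the two corners of $L_i$ are $x_i$ and $x_{i+1}$, and $L_{i-1}\ne L_i$.

\begin{theorem}\label{thm:facts2}
Let $\varphi$ be a non-$\R$-covered Anosov flow on a closed $3$-manifold $M$.
\begin{enumerate}
\item[(a)] \cite{Ba95b}, \cite[Section 4.2]{BM} If $\pi_1(M)$ contains $\Z^2$, then some nontrivial element of $\pi_1(M)$ fixes all the corners of a bi-infinite chain.
\item[(b)] \cite{Bo,BBM} The action of $\pi_1(M)$ on $\partial P_\varphi$ is minimal.
\item[(c)] \cite{BBM} The leaves $\ell$ with the following property have dense union in $P_\varphi$: some element of $\pi_1(M)$ has exactly four fixed points on $\partial P_\varphi$, of which two are attracting, and the other two are repelling and are the ideal points of $\ell$.
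\end{enumerate}
\end{theorem}

The leaves in (c) are the non-corner fixed leaves of \cite{BBM}.

\begin{lemma}\label{lem:prox}
For such a flow, any closed arc of $\partial P_\varphi$ can be sent into any open arc by an element of $\pi_1(M)$.
\end{lemma}

\begin{proof}
Call a closed arc \emph{compressible} if it has translates of arbitrarily small diameter. By minimality, a compressible arc can be sent into any open arc.

Take two leaves $\ell,\ell''$ as in Theorem \ref{thm:facts2}(c) that belong to the same foliation and meet a common product chart. Let $\ell'$ be a leaf between them in the chart. Its ideal points divide the circle into two closed arcs $B$ and $B''$. By (C2), one of these, $B$, avoids the ideal points of $\ell$. So $B$ lies in the basin of a single attracting fixed point, and it is compressible. Using $\ell''$, we see that $B''$ is compressible too.

Given any closed arc, send $B$ into its complement. The arc is then contained in a translate of $B''$, so it is compressible.
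\end{proof}

The next lemma is an instance of the principle that a bifoliated plane is determined by the ideal points of its leaves \cite{BBMpre}.

\begin{lemma}\label{lem:extend}
Let $P$ be a bifoliated plane, and let $k$ be an orientation-preserving homeomorphism of $\partial P$. Suppose that $k$ and $k^{-1}$ send the ordered pair of ideal points of each leaf to that of a leaf of the same foliation. Then $k$ is induced by a unique element of $\Aut^+(P)$.
\end{lemma}

\begin{proof}
By (C1), $k$ permutes the leaves of each foliation. By (C2), this permutation preserves crossing, so it defines a bijection of $P$. The leaves $\ell$ that cross a given leaf are ordered by inclusion of the arcs $S(\ell)$, so the bijection is increasing on every leaf. It therefore permutes the open product rectangles, which form a basis of the topology. So it belongs to $\Aut^+(P)$. It induces $k$ because ideal points of leaves are dense, and it is unique by (C1).
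\end{proof}

\subsection{Twisting along a chain}

\begin{proposition}\label{prop:twist}
Let $\varphi$ be a non-$\R$-covered Anosov flow on $M$, and suppose that $\pi_1(M)$ contains $\Z^2$. Then $\Aut^+(P_\varphi)$ contains an element of infinite order that is the identity on an open arc of $\partial P_\varphi$.
\end{proposition}

\begin{proof}
Write $P=P_\varphi$. Take a chain $(L_i)$ and an element $g$ as in Theorem \ref{thm:facts2}(a). After passing to a power, $g\in\Aut^+(P)$. We will color the circle with two colors, and apply $g$ on one color only.

By (C3), the sides of $L_i$ have two ideal points in total. Call them $\alpha_i$ and $\beta_i$, with $\alpha_i$ on the left as one crosses $L_i$ from $x_i$ to $x_{i+1}$. They are fixed by $g$.

Let $Q_i^-$ and $Q_i^+$ be the quadrants at $x_i$ that contain $L_{i-1}$ and $L_i$. The rest of the plane consists of two closed \emph{sectors} at $x_i$. The left sector is bounded by the rays from $x_i$ to $\alpha_{i-1}$ and $\alpha_i$, and the right sector by the rays from $x_i$ to $\beta_{i-1}$ and $\beta_i$. If $L_{i-1}$ and $L_i$ share a side, then one sector reduces to that side. Each sector has an \emph{ideal arc} in $\partial P$, possibly a single point.

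The quadrant $Q_i^+$ is the union of $L_i$, the two sectors at $x_{i+1}$, and $Q_{i+1}^+$. The analogous statement holds for $Q_i^-$. So $P$ is the union of the lozenges, the sectors, and the two sets $\bigcap_iQ_i^\pm$. Likewise $\partial P$ is the union of the ideal arcs of the sectors and two further arcs $E^\pm$, where $E^\pm$ is the intersection of the ideal arcs of the $Q_i^\pm$. All these arcs have disjoint interiors, and their endpoints are fixed by $g$.

Give the left sector at $x_i$ the color $i \bmod 2$, and give the right sector the color $i+1 \bmod 2$. The side of $L_i$ from $x_i$ to $\alpha_i$ is opposite to the side from $x_{i+1}$ to $\beta_i$, and both lie in sectors of color $i$. The other two sides lie in sectors of color $i+1$. So opposite sides of a lozenge have the same color.

Let $\ell$ be a leaf that contains no $x_i$ and meets a sector or a lozenge. It can leave a sector only by entering a lozenge, and it then leaves that lozenge through the opposite side. Hence all the sectors it meets have the same color, which we call the color of $\ell$. Each end of $\ell$ either stays in one sector and converges to its ideal arc, or crosses all the $L_i$ as $i\to\pm\infty$ and converges to $E^\pm$.

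Two leaves that both cross $L_i$ for all large $i$ belong to the same foliation, since otherwise they would cross each other in each of these lozenges. So they have the same color. Give $E^+$ this color, or any color if there are no such leaves. Color $E^-$ in the same way.

Let $k$ be the homeomorphism of $\partial P$ that equals $g$ on the arcs of color $0$ and the identity on the arcs of color $1$. A leaf through some $x_i$ has both ideal points fixed by $g$, and hence by $k$. A leaf contained in $\bigcap_iQ_i^\pm$ has both ideal points in $E^\pm$. Every other leaf has both ideal points in arcs of its own color. Thus, on the pair of ideal points of any leaf, $k^{\pm1}$ agrees with $g^{\pm1}$ or with the identity. By Lemma \ref{lem:extend}, $k\in\Aut^+(P)$.

Leaves of both colors cross $L_0$, and no nonzero power of $g$ preserves any of them. So $k$ has infinite order. At least one sector at $x_0$ contains a quadrant, and its ideal arc is nondegenerate by (C2). Exchanging the two colors if necessary, we arrange that $k$ is the identity on this arc.
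\end{proof}

\subsection{Proof of Theorem \ref{thm:dichotomy}(2)}

\begin{proof}
Suppose first that $\varphi$ is $\R$-covered. An increasing homeomorphism $f$ of $\R$ that commutes with integer translations acts on both planes of Theorem \ref{thm:facts}(a) by $(x,y)\mapsto(f(x),f(y))$. So $\Aut^+(P_\varphi)$ contains $\Homeo^+([0,1])$, which contains $\Z^\N$.

Now suppose that $\varphi$ is not $\R$-covered and $M$ is not hyperbolic. Since $M$ is closed and covered by $\R^3$, geometrization implies that $\pi_1(M)$ contains $\Z^2$. Let $k$ be given by Proposition \ref{prop:twist}, and choose pairwise disjoint open arcs $A_n\subset\partial P_\varphi$ for $n\in\N$. By Lemma \ref{lem:prox}, $k$ has a conjugate $k_n$ that is the identity on the complement of $A_n$ in the circle.

Given $(a_n)\in\Z^\N$, consider the homeomorphism of the circle that equals $k_n^{a_n}$ on each $A_n$ and is the identity elsewhere. On the two ideal points of any leaf, it agrees with a product of at most two of the automorphisms $k_n^{a_n}$. The same holds for its inverse, with $-a_n$ in place of $a_n$. By Lemma \ref{lem:extend}, it is induced by a unique element of $\Aut^+(P_\varphi)$. This defines a homomorphism $\Z^\N\to\Aut^+(P_\varphi)$, which is injective because $k$ has infinite order.
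\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba95} T.~Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems 15 (1995), 247--270.

\bibitem{Ba95b} T.~Barbot, \emph{Mise en position optimale de tores par rapport \`a un flot d'Anosov}, Comment. Math. Helv. 70 (1995), 113--160.

\bibitem{BBMpre} T.~Barthelm\'e, C.~Bonatti and K.~Mann, \emph{Completing prelaminations}, preprint, 2024.

\bibitem{BBM} T.~Barthelm\'e, C.~Bonatti and K.~Mann, \emph{Non-transitive pseudo-Anosov flows}, arXiv:2411.03586.

\bibitem{BM24} T.~Barthelm\'e and K.~Mann, \emph{Orbit equivalences of $\R$-covered Anosov flows and hyperbolic-like actions on the line}, Geom. Topol. 28 (2024), 867--899.

\bibitem{BM} T.~Barthelm\'e and K.~Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem{BMPZ} T.~Barthelm\'e, K.~Mann, N.~Paulet and A.~Zalloum, \emph{Pseudo-Anosov flows and the geometry of Anosov-like group actions}, arXiv:2605.12837.

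\bibitem{BY} F.~B\'eguin and B.~Yu, \emph{Existence of arbitrary large numbers of non-$\R$-covered Anosov flows on hyperbolic $3$-manifolds}, arXiv:2402.06551.

\bibitem{Bo} C.~Bonatti, \emph{Action on the circle at infinity of foliations of $\R^2$}, arXiv:2301.04530.

\bibitem{BH} S.~Boyer and Y.~Hu, \emph{Taut foliations in branched cyclic covers and left-orderable groups}, arXiv:1711.04578.

\bibitem{Cal04} D.~Calegari, \emph{Circular groups, planar groups, and the Euler class}, arXiv:math/0403311.

\bibitem{Cal06} D.~Calegari, \emph{Universal circles for quasigeodesic flows}, Geom. Topol. 10 (2006), 2271--2298.

\bibitem{Ca} M.~Camargo, \emph{On bifoliated planes, their structure and group actions}, Ph.D. thesis, Cornell University, 2025, arXiv:2509.19961.

\bibitem{CL} M.~Camargo-Rios and L.~Lu, \emph{Left-orderability of groups acting on bifoliated planes}, arXiv:2405.06169.

\bibitem{CK} A.~Constantin and B.~Kolev, \emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere}, Enseign. Math. 40 (1994), 193--204.

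\bibitem{Fe94} S.~R.~Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. 139 (1994), 79--115.

\bibitem{Fe98} S.~R.~Fenley, \emph{The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. 73 (1998), 259--297.

\bibitem{Fe16} S.~R.~Fenley, \emph{Quasigeodesic pseudo-Anosov flows in hyperbolic 3-manifolds and connections with large scale geometry}, Adv. Math. 303 (2016), 192--278.

\bibitem{Fe22} S.~R.~Fenley, \emph{Non $\R$-covered Anosov flows in hyperbolic 3-manifolds are quasigeodesic}, arXiv:2210.09238.

\bibitem{Gh} \'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001), 329--407.

\bibitem{Ma} K.~Mann, \emph{Left-orderable groups that don't act on the line}, Math. Z. 280 (2015), 905--918.

\bibitem{MT} K.~Mann and S.~J.~Taylor, \emph{A characterization of pseudo-Anosov orbit spaces via bifoliated planes}, arXiv:2606.16588.

\bibitem{SS} S.~Schleimer and H.~Segerman, \emph{From loom spaces to veering triangulations}, Groups Geom. Dyn. 18 (2024).

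\end{thebibliography}

\end{document}
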